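\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bc}{\mathbf c}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global estimates for isotropic random walks on affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the transition density of a finitely supported isotropic random walk on an affine building from above and from below by the same expression, up to multiplicative constants. The estimate holds in every type and every rank, at all times and at all vertices. For nearest neighbor walks in type $\widetilde A_r$ we make it explicit. This extends to all ranks the global bound found by Anker, Schapira and Trojan for the simple random walk in type $\widetilde A_2$.
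\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian symmetric space of noncompact type, one expression controls the heat kernel from both sides, throughout space and time \cite{AJ,AO}. We prove the corresponding statement for random walks on affine buildings.

The simple random walk on a homogeneous tree was treated by Lalley \cite{L}. Anker, Schapira and Trojan \cite{AST} obtained a global two-sided bound for the simple random walk in type $\widetilde A_2$. They also considered the other nearest neighbor walks in type $\widetilde A_2$ and one distinguished walk in type $\widetilde A_r$. For these, their bounds match in the range $|x|\le(1-\eta)n$, and beyond it they have an upper bound with an exponential loss. For general isotropic walks, Parkinson \cite{P3} proved a local limit theorem. Trojan \cite{T} proved uniform asymptotics, in a region which approaches the boundary of the support as time grows but does not reach it. To our knowledge, the simple random walk in type $\widetilde A_2$ was the only walk in rank $r\ge2$ for which a global two-sided bound was known.

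Our estimate covers all finitely supported isotropic walks on all irreducible, thick, regular, locally finite affine buildings. No symmetry or aperiodicity is assumed. At this level of generality an arithmetic factor appears, which records the unlikely steps that the walk is forced to take. This factor cannot be omitted in general. We show that it can be omitted for nearest neighbor walks in type $\widetilde A_r$. We do not claim asymptotic equivalents.

Section \ref{prelim} contains background and a comparison principle for radial kernels. The general estimate is stated and proved in Section \ref{general}. Section \ref{typeA} deals with type $\widetilde A_r$.

As in \cite{AJ,AST,T}, we shift the contour of the inversion formula to a saddle point. As in \cite{T}, we exploit the symmetries that remain when this point lies on a wall. Near the boundary of the support, Fourier analysis is not enough. We therefore separate frequent steps from rare ones and handle the latter path by path, using positivity. The comparison with Levi subsystems that permits this is close in spirit to \cite{HKM}. Cutting a trajectory into three parts is a familiar device for walks in cones (see \cite{DW}).

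\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Minima and maxima are denoted by $\wedge$ and $\vee$. The coefficient of $e^\xi$ in an exponential polynomial $f$ is $[e^\xi]f$, and $\check f(z)=f(-z)$.

\subsection{Affine building}
Our references are \cite{P1,P2}. Let $\X$ be the set of good vertices of an irreducible, thick, regular, locally finite affine building of rank $r$, and fix $o\in\X$. The model apartment is a Euclidean space $\fa$. Its walls are given by $\ip\alpha\cdot\in\Z$, where $\alpha$ runs through a reduced root system $R$. Its good vertices form a lattice $P$. This is the coweight lattice, except in type $\widetilde C_r$ with $q_0\ne q_r$ (type $BC_r$ in \cite{P2}, including $r=1$). In that case $R=\{\pm2e_i,\pm e_i\pm e_j\}$ and $P=\Z^r$.

Let $R^+$, $\Sigma$, $W_0$, $Q$, $P^+$ be the positive roots, the simple roots, the Weyl group, the coroot lattice and the dominant part of $P$. For $I\subset\Sigma$, let $R_I$, $W_I$, $Q_I$ be the corresponding objects generated by $I$. A vector $y$ is \emph{$I$-dominant} if $\ip\alpha y\ge0$ for all $\alpha\in I$.

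The vectorial distance is $(x,y)^+\in P^+$, and $x^+=(o,x)^+$. A sphere of radius $\lambda$ has $N_\lambda\approx q_\lambda$ elements, where $q_\lambda=q_{t_\lambda}$ satisfies $q_{\lambda+\mu}=q_\lambda q_\mu$. Averaging over spheres of radius $\lambda$ defines an operator $A_\lambda$.

\subsection{Special functions}
For $\alpha\in R^+$ and $\zeta_\alpha=e^{-\ip{\alpha^\vee}z}$, let
\[
\bc_\alpha(z)=\frac{(1-a_\alpha\zeta_\alpha)(1+b_\alpha\zeta_\alpha)}{1-\zeta_\alpha^2}.
\]
Here $a_\alpha=q_\alpha^{-1}$ and $b_\alpha=1$, except for the roots $2e_i$ in type $BC_r$. For those, $a_\alpha=(q_0q_r)^{-1/2}$ and $b_\alpha=(q_0/q_r)^{1/2}$. The case where some $b_\alpha>1$ is called \emph{exceptional}. For $I\subset\Sigma$ and $I$-dominant $\lambda\in P$, set
\[
\bc_I=\prod_{\alpha\in R_I^+}\bc_\alpha,\qquad
M^I_\lambda(z)=\sum_{w\in W_I}\bc_I(wz)\,e^{\ip\lambda{wz}}.
\]
We drop the index $I$ when $I=\Sigma$. The $M^I_\lambda$ form a basis of the $W_I$-invariant exponential polynomials. The exponents of $M_\lambda^I$ lie in $\operatorname{conv}(W_I\lambda)\cap(\lambda+Q_I)$, and $M_0^I$ is a positive constant \cite{M}. Macdonald's spherical function is $P_\lambda=q_\lambda^{-1/2}M_\lambda/M_0$. We use two known facts.
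\begin{itemize}
\item The map $A_\lambda\mapsto P_\lambda$ extends to an isomorphism of algebras \cite{P1}.
\item The coefficient $[e^\xi]P_\lambda$ is positive for every $\xi\in\operatorname{conv}(W_0\lambda)\cap(\lambda+Q)$. This follows from the integral formula for $P_\lambda$ in \cite{P2} and the convexity theorem in \cite{H}.
\end{itemize}

For $w\in W_0$,
\begin{equation}\label{blaschke}
\frac{\bc(wz)}{\bc(z)}=\prod_{\alpha>0,\;w\alpha<0}
\frac{(a_\alpha-\zeta_\alpha)(b_\alpha+\zeta_\alpha)}{(1-a_\alpha\zeta_\alpha)(1+b_\alpha\zeta_\alpha)}.
\end{equation}
Outside the exceptional case, this is bounded when $\operatorname{Re}z$ is dominant.

For $y\in\fa$, let $\int_yf$ be the mean of $f(y+i\theta)$ over the torus $\fa/2\pi P^*$, where $P^*$ is the dual lattice. Let $y$ be $I$-dominant. In the exceptional case with $2e_r\in I$, assume also that $y_r>\log b_{2e_r}$. Then
\begin{equation}\label{orth}
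\int_y\frac{M^I_\mu\,e^{-\lambda}}{\bc_I}\quad\text{is $0$ if $\lambda\ne\mu$, and is $\approx1$ if $\lambda=\mu$.}
\end{equation}
These are Macdonald's orthogonality relations, and we recall the reason. Expand \eqref{blaschke} in powers of the $\zeta_\alpha$. The integral is then a polynomial in the parameters, which vanishes unless $\lambda\le\mu$ and is $\approx1$ if $\lambda=\mu$. When all $b_\alpha\le1$, take $y=0$ and average over $W_I$. This shows that the polynomial is symmetric in $\lambda,\mu$.

\subsection{Random walks and radial kernels}
A \emph{walk} is a finite convex combination $A=\sum c_\mu A_\mu$. It defines a Markov chain $(X_n)$ on $\X$, and we set $p_n(x)=\mathbb P(X_n=x\mid X_0=o)$. The transform of $A$ is
\[
h=\sum c_\mu P_\mu=\sum_{\nu\in\Lambda}h_\nu e^\nu,\qquad h_\nu>0.
\]
The elements of $\Lambda$ are called \emph{steps}. The set $\Lambda$ is $W_0$-invariant and saturated: if $\nu\in\Lambda$ and $\ip\alpha\nu>0$, then $\nu-\alpha^\vee\in\Lambda$. Define kernels by
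\[
h^mM^I_\mu=\sum\nolimits_\lambda g^I_m(\mu,\lambda)M^I_\lambda,\qquad g^I=g^I_1.
\]
They are invariant under translations by $P\cap I^\perp$, and $g_m^\emptyset(\mu,\lambda)=[e^{\lambda-\mu}]h^m$. For $I=\Sigma$, the radial part $X_n^+$ is a Markov chain and
\begin{equation}\label{radial}
g_m(\mu,\lambda)=q_\mu^{1/2}q_\lambda^{-1/2}\,\mathbb P(X_m^+=\lambda\mid X_0^+=\mu),
\qquad p_n(x)\approx q_{x^+}^{-1/2}g_n(0,x^+).
\end{equation}

\begin{lemma}\label{compare}
We have $g_m(\mu,\lambda)\lesssim g_m(\mu+\omega,\lambda+\omega)$ for all $\lambda,\mu,\omega\in P^+$. The constant depends only on the building.
\end{lemma}

\begin{proof}
For each chamber $c$ of the link of $o$, choose a sector at $o$ with germ $c$. Let $o_c$ be the vertex of this sector with $(o_c,o)^+=\omega$. Two sectors at $o$ with opposite germs lie in a common apartment \cite{Pa}. Hence $(o_c,x)^+=\omega+x^+$ whenever $c$ is opposite the germ of a sector at $o$ containing $x$.

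In a thick spherical building, any two chambers have a common opposite: among the opposites of the first, take one that is farthest from the second. Fix $x$ with $x^+=\mu$. Then for each $y$ with $y^+=\lambda$ there is a $c$ such that $(o_c,x)^+=\mu+\omega$ and $(o_c,y)^+=\lambda+\omega$. Sum over the finitely many $c$ and use \eqref{radial}.
\end{proof}

\begin{lemma}\label{levi}
\textup{(a)} The kernels $g_m^I$ are nonnegative, and $g_m\lesssim g_m^I\lesssim g_m^\emptyset$ uniformly in $m$. In particular, $g^I(\mu,\lambda)>0$ implies $\lambda-\mu\in\Lambda$.

\textup{(b)} If $\mu\in P^+$ and $\ip\alpha\mu$ is large enough for all $\alpha\in\Sigma\smallsetminus I$, then $g(\mu,\cdot)=g^I(\mu,\cdot)$.

\textup{(c)} The coefficients of $M_\mu^I$ are nonnegative, and
\begin{equation}\label{ground}
M^I_\mu(0)\approx\prod\nolimits_{\alpha\in R_I^+}(1+\ip\alpha\mu).
\end{equation}
If $y,\mu,\mu'$ are dominant and $\mu'-\mu$ is bounded, then $M_{\mu'}(y)\approx e^{\ip{\mu'-\mu}y}M_\mu(y)$.

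\textup{(d)} For $y\in\fa$, $\sum_\mu M^I_\mu(-y)\,g_m(\mu,\lambda)\lesssim h(y)^mM^I_\lambda(-y)$ uniformly in $m$.
\end{lemma}

\begin{proof}
The map $f\mapsto\sum_{w\in W_I\backslash W_0}(f\bc/\bc_I)(w\,\cdot)$ commutes with multiplication by $h$. It sends $M^I_\mu$ to $M_\mu$ when $\mu$ is dominant. So $g_m(\mu,\cdot)=g_m^I(\mu,\cdot)$ as soon as $\mu$ and the support of $g^I_m(\mu,\cdot)$ are dominant. In particular $g^I_m(\mu,\lambda)=g_m(\mu+\omega,\lambda+\omega)$ when $\omega\in P^+\cap I^\perp$ is far from the other walls. With Lemma \ref{compare} this gives (a), and then (b).

For (c), we apply Lemma \ref{compare} to the walks $A_\kappa$ and $A_\omega$. If $\kappa$ is far from all walls, the coefficient of $M_{\kappa+\xi}$ in $M_\kappa M_\mu$ is $[e^\xi]M_\mu$. Moreover, the coefficient of $M_{\omega+\mu}$ in $M_\omega M_\mu$ is $\gtrsim1$, by comparison with $\mu=0$. Therefore
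\begin{equation}\label{coeff}
e^\omega M_\mu\lesssim M_{\mu+\omega}\lesssim M_\omega M_\mu\quad\text{coefficientwise}.
\end{equation}
Since $M_\omega(y)\le M_\omega(0)e^{\ip\omega y}$ for dominant $y$, the last claim of (c) follows by writing $\mu'+\omega'=\mu+\omega$ with $\omega,\omega'\in P^+$ bounded.

If $\mu\in P^+$ satisfies $\ip\alpha\mu>0$ on $\Sigma\smallsetminus I$, then expanding in the $\zeta_\alpha$ shows that $M^I_\mu$ is the part of $M_\mu$ with exponents in $\mu+Q_I$. By translation, all $M_\mu^I$ thus have nonnegative coefficients, and they satisfy \eqref{coeff} for strictly dominant $\omega$. Hence $M^I_{\mu+\omega}(0)\approx M^I_\mu(0)$ for fixed $\omega$, and it suffices to prove \eqref{ground} far from the walls. There we argue as in \cite[Proposition 2.1]{AST}. Let $\boldsymbol\pi=\prod_{\alpha\in R_I^+}\alpha$ and apply $\boldsymbol\pi(\partial)$ to $\boldsymbol\pi M^I_\mu$ at $0$. This shows that $M^I_\mu(0)$ is a positive multiple of $\boldsymbol\pi(\mu)$ plus a combination of its proper subproducts.

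For (d), let $\tilde g$ denote the kernels of the adjoint walk, whose transform is $\check h$. By \eqref{radial} and $N_\lambda\approx q_\lambda$, we have $g_m(\mu,\lambda)\approx\tilde g_m(\lambda,\mu)\lesssim\tilde g^I_m(\lambda,\mu)$. Now multiply by $M^I_\mu(-y)$ and sum.
\end{proof}

\section{Global heat kernel estimates}\label{general}

Fix a walk $A$ other than the identity. For $s\in\fa$, consider the probability $\pi_s(\nu)=h_\nu e^{\ip\nu s}/h(s)$ on $\Lambda$. Its mean is $\delta(s)=d\log h(s)$ and its covariance is $B_s=d^2\log h(s)$. Set
\[
v_\alpha(s)=\sum\nolimits_{\nu\in\Lambda}\pi_s(\nu)\ip\alpha\nu^2 .
\]
A \emph{radial path} is a trajectory $0=\mu_0,\mu_1,\dots,\mu_n$ of $X^+$ with positive probability. Its increments are steps, by Lemma \ref{levi}(a). Let
\[
\Theta_n(\lambda,s)=\max\prod_{k=1}^n\bigl(1\wedge n\,\pi_s(\mu_k-\mu_{k-1})\bigr).
\]
The maximum is over radial paths with $\mu_n=\lambda$, and it is $0$ if there are none.

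\begin{theorem}\label{main}
Let $C_0>0$. For $x\in\X$ and $\lambda=x^+$,
\begin{equation}\label{estimate}
p_n(x)\approx\Theta_n(\lambda,s)\,
\frac{q_\lambda^{-1/2}\,h(s)^n\,e^{-\ip\lambda s}}{\sqrt{\det(1+nB_s)}}
\prod_{\alpha\in R^+}\frac{1+\ip\alpha\lambda}{1+n\,v_\alpha(s)},
\end{equation}
uniformly in $n\ge1$, in $x$, and in dominant $s\in\fa$ with $|\lambda-n\delta(s)|\le C_0$.
\end{theorem}

\begin{remark}
Such an $s$ exists whenever $p_n(x)>0$, provided that $C_0\ge\max_\Lambda|\nu|$. Indeed $\lambda/(n+1)$ is then interior to $\operatorname{conv}\Lambda$, so the equation $\delta(s)=\lambda/(n+1)$ has a solution. This solution is dominant by \eqref{drift} below.
\end{remark}

\begin{remark}
If $p_n(x)>0$ and $n\pi_s\ge1$ on $\Lambda$, then $\Theta_n=1$. Near the boundary, $\Theta_n$ may be small. On a homogeneous tree, take $A=\frac12(A_0+A_3)$, $\lambda=3n-3$ and $\delta(s)=\lambda/n$. Then $n\pi_s(1)\approx1$ and $n\pi_s(0)\approx n^{-1/2}$. Every radial path to $\lambda$ uses the step $0$ exactly once, so $\Theta_n\approx n^{-1/2}$.
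\end{remark}

The exceptional case is set aside until Subsection \ref{exceptional}.

\subsection{Reduction to sequences}\label{sequences}
Both sides of \eqref{estimate} vanish when $p_n(x)=0$. It is enough to show that any sequence of triples $(n,\lambda,s)$ with $p_n(x)>0$ has a subsequence along which \eqref{estimate} holds. Constants may depend on the subsequence. If $n$ is bounded, then $\Theta_n\approx e^{\ip\lambda s}h(s)^{-n}$ and both sides are $\approx1$. So let $n\to\infty$, and set
\[
\Theta=\Theta_n(\lambda,s),\quad n_\nu=n\pi_s(\nu),\quad V_\alpha=1+nv_\alpha(s),\quad
s_\alpha=1\wedge\ip\alpha s,\quad D=\sqrt{\det(1+nB_s)}.
\]
We may assume that $n_\nu$, $V_\alpha$, $\ip\alpha s$ and $V_\alpha s_\alpha^2$ have limits in $[0,\infty]$, and that a fixed step $\nu_0$ maximizes $n_\nu$.

A step is \emph{frequent} if $n_\nu\to\infty$, and \emph{rare} otherwise. Let $h_\infty$ be the part of $h$ carried by the frequent steps. Let $\Gamma$ be the group generated by their differences. The vector $\lambda-n\nu_0=\sum n_\nu(\nu-\nu_0)+O(1)$ stays within bounded distance of the span of $\Gamma$. So we may also assume that its class modulo $\Gamma$ is fixed. Define
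\[
K=\{\alpha\in\Sigma: V_\alpha\text{ is bounded}\},\qquad
J=\{\alpha\in\Sigma\smallsetminus K: V_\alpha s_\alpha^2\text{ is bounded}\}.
\]
Thus $K$ consists of the simple roots orthogonal to all frequent steps. Finally, set
\[
\|\theta\|^2=|\theta|^2+\sum_\nu n_\nu\ip{\nu-\nu_0}\theta^2,\qquad
\E(\theta)=\sum_\nu n_\nu\bigl|1-e^{i\ip{\nu-\nu_0}\theta}\bigr|^2,
\]
and let $\|\cdot\|_*\le|\cdot|$ be the dual norm. We have
\begin{equation}\label{cov}
B_y(\theta,\theta)=\tfrac12\sum\nolimits_{\nu,\nu'}\pi_y(\nu)\pi_y(\nu')\ip{\nu-\nu'}\theta^2 .
\end{equation}
Since $\pi_s(\nu_0)\approx1$, it follows that $\|\theta\|^2\approx|\theta|^2+nB_s(\theta,\theta)$. In particular $\|\alpha\|\lesssim V_\alpha^{1/2}$.

\subsection{Real phase}
Pairing each step with its reflection in $\alpha^\perp$, we see that $\ip\alpha{\delta(y)}$ has the sign of $\ip\alpha y$, and that
\begin{equation}\label{drift}
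\ip\alpha{\delta(y)}\approx v_\alpha(y)\,(1\wedge\ip\alpha y)\qquad\text{if }\ip\alpha y\ge0 .
\end{equation}

\begin{lemma}\label{roots}
\textup{(a)} If $\ip\alpha s$ is bounded, then
\[
\|\alpha\|_*\lesssim V_\alpha^{-1/2}\quad\text{and}\quad|1-e^{i\ip{\alpha^\vee}\theta}|^2\lesssim(1+\E(\theta))/V_\alpha.
\]
If moreover $V_\alpha\to\infty$, then $\alpha^\vee\in\Gamma$. In particular $Q_J\subset\Gamma$ and $J\perp K$.

\textup{(b)} The $V_\alpha$ are mutually comparable on any irreducible subsystem on which $s$ is bounded.

\textup{(c)} Each $\alpha\in R^+$ falls under one of three cases:
\begin{itemize}
\item $\alpha\in R_K$, and $V_\alpha$ and $\ip\alpha\lambda$ are bounded;
\item $\alpha\in R_J$, $V_\alpha\to\infty$, $s_\alpha\lesssim V_\alpha^{-1/2}$ and $\ip\alpha\lambda\lesssim V_\alpha^{1/2}$;
\item $\alpha\notin R_{J\cup K}$, $V_\alpha s_\alpha^2\to\infty$ and $\ip\alpha\lambda\approx V_\alpha s_\alpha$.
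\end{itemize}

\textup{(d)} If $\nu$ is frequent and $\kappa$ is $K$-dominant, then $g^K(\kappa,\kappa+\nu)=h_\nu$. Consequently $g^K_m(\kappa,\kappa+\xi)\ge[e^\xi]h_\infty^m$.
\end{lemma}

\begin{proof}
(a) Choose a step $\nu$ with $\ip\alpha\nu>0$ and $n_\nu\approx nv_\alpha$. Then $\nu-\alpha^\vee$ is a step, and $n_{\nu-\alpha^\vee}\approx n_\nu$. All the claims follow by writing $\alpha^\vee$ as the difference of these two steps.

(b) The Weyl group of the subsystem preserves $\pi_s$ up to bounded factors. The orbit of any root spans the subsystem, and $v_\alpha$ is a nonnegative quadratic form in $\alpha$.

(c) Let $S\subset\Sigma$ be the support of $\alpha$. We claim that $v_\alpha\approx\max_{\beta\in S}v_\beta$. The upper bound is clear. If a step $\nu$ is not orthogonal to $S$, its $S$-dominant conjugate $\nu'$ satisfies $\pi_s(\nu')\ge\pi_s(\nu)$ and $\ip\alpha{\nu'}>0$. This gives the lower bound. Now use (b), \eqref{drift} and $\ip\alpha\lambda=n\ip\alpha{\delta(s)}+O(1)$.

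(d) We claim that $\nu$ is the only step in $\nu+Q_K$. Otherwise, conjugating by $W_K$, we find a step $\nu+\gamma$ with $\gamma\in Q_K$ nonzero and $K$-dominant. Then $\ip\gamma s\ge0$, so this step is frequent. But it is not orthogonal to $K$, a contradiction. Therefore the part of $hM^K_\kappa$ with exponents in $\kappa+\nu+Q_K$ is $h_\nu M^K_{\kappa+\nu}$.
\end{proof}

Suppose that $\|y-s\|$ and $\|z-s\|$ are bounded and that $m\le n$. On the segment $[y,z]$, the law $\pi$ is comparable to $\pi_s$, and hence $B$ is comparable to $B_s$. By Taylor's formula, if $\|\xi-m\delta(y)\|_*$ is bounded, then
\begin{equation}\label{taylor}
\|\xi-m\delta(z)\|_*\text{ is bounded}\quad\text{and}\quad
h(y)^me^{-\ip\xi y}\approx h(z)^me^{-\ip\xi z}.
\end{equation}

Fix a vector $t$ such that
\begin{equation}\label{t}
t\text{ is dominant},\qquad t\perp J,\qquad\|t-s\|\lesssim1 .
\end{equation}
The orthogonal projection of $s$ onto $J^\perp$ will do. Indeed it equals $s-\sum_{\beta\in J}c_\beta\beta$, where $0\le c_\beta\lesssim V_\beta^{-1/2}$ by Lemma \ref{roots}(b). Set
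\[
\epsilon_\alpha=s_\alpha+V_\alpha^{-1/2},\qquad
\epsilon=\prod_{\alpha\in R^+}\epsilon_\alpha,\qquad
\epsilon_J=\prod_{\alpha\in R_J^+}\epsilon_\alpha,\qquad
\psi(\mu)=M_\mu^J(-t)=e^{-\ip\mu t}M^J_\mu(0).
\]
By \eqref{radial}, \eqref{ground}, \eqref{taylor} and Lemma \ref{roots}(c), our goal \eqref{estimate} becomes
\begin{equation}\label{goal}
g_n(0,\lambda)\approx\Theta\,G,\qquad\text{where }G=h(t)^n\,\psi(\lambda)\,\epsilon\,\epsilon_J/D .
\end{equation}

We need two more shifts. Let $u\in\operatorname{span}J$ satisfy $\ip\alpha u=V_\alpha^{-1/2}$ for $\alpha\in J$. Then $\|u\|\lesssim1$ and $|u|\to0$. Set $t_\pm=t\pm Lu$, where $L$ is a large constant chosen later. \emph{Constants are independent of $L$ unless they carry the subscript $L$, and $n$ is large in terms of $L$.} In particular $\pi_{t_\pm}/\pi_t\to1$.

By Lemma \ref{roots}(a) and (c), for $\alpha\in R^+\smallsetminus R_{J\cup K}$ the quantities $1\wedge\ip\alpha t$ and $1\wedge\ip\alpha{t_\pm}$ are $\approx\epsilon_\alpha$. For $\alpha\in R_J^+$ we have $\pm\ip\alpha{t_\pm}\approx L\epsilon_\alpha$. So $t_+$ is dominant.

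Finally $\delta(t_\pm)-\delta(t)=\pm L\int_0^1B_{t\pm\tau Lu}\,u\,d\tau$, and $B_{t\pm\tau Lu}=(1+o(1))B_t$ as quadratic forms, by \eqref{cov}. Hence
\begin{equation}\label{second}
n\,\|\delta(t_+)+\delta(t_-)-2\delta(t)\|_*\longrightarrow0 .
\end{equation}

\subsection{Complex phase}

\begin{lemma}\label{phase}
Let $y\in\{t,t_+,t_-\}$.

\textup{(a)} We have $|h(y+i\theta)|\le h(y)e^{-c\E(\theta)/n}$. For fixed $k\ge0$ and $0\le m\le n$, the mean of $(1+\E)^ke^{-cm\E/n}$ over the torus is $\lesssim\bigl(\frac{n+1}{m+1}\bigr)^{k+r/2}/D$.

\textup{(b)} If $n/4\le m\le n$, $\xi\in m\nu_0+\Gamma$ and $\|\xi-m\delta(y)\|_*\lesssim1$, then
\[
[e^\xi]h_\infty^m\gtrsim h(y)^me^{-\ip\xi y}/D .
\]
\end{lemma}

\begin{proof}
(a) The first claim follows from
\[
1-\frac{|h(y+i\theta)|^2}{h(y)^2}=\frac12\sum_{\nu,\nu'}\pi_y(\nu)\pi_y(\nu')\bigl|1-e^{i\ip{\nu-\nu'}\theta}\bigr|^2 .
\]
By the Cauchy--Binet formula, $D^2\approx n_{\nu_1}\cdots n_{\nu_l}$ for some family, possibly empty, with the $\nu_j-\nu_0$ linearly independent. The corresponding characters of the torus are independent and uniformly distributed. This gives the second claim for $k=0$, as $\E\le4n$ allows us to replace $m$ by $m+1$. For $k>0$, use half of the exponent to absorb $(1+\E)^k$.

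(b) Rare steps have total mass $O(1/n)$, so $h_\infty(y)^m\approx h(y)^m$. Condition $\pi_y$ on the frequent steps, and let $\delta'$ and $B'$ be the resulting mean and covariance. We must show that the sum of $m$ such steps equals $\xi$ with probability $\gtrsim1/D$. This is trivial if $\Gamma=0$. Otherwise we work in the span of $\Gamma$. There $mB'\approx\|\cdot\|^2$, the eigenvalues of $mB'$ tend to infinity, and $\det(mB')\approx D^2$. As $m|\delta'-\delta(y)|$ is bounded, so is $\eta=(mB')^{-1/2}(\xi-m\delta')$.

Apply Fourier inversion on the dual torus of $\Gamma$, where the analogue of (a) holds. Outside a small fixed neighborhood of $0$, the frequent part of $\E$ tends to infinity uniformly. So this region contributes $o(1/D)$. Inside, substitute $\theta=(mB')^{-1/2}\vartheta$. The integrand is dominated by $e^{-c|\vartheta|^2}$. It equals $e^{-|\vartheta|^2/2-i\ip\eta\vartheta}+o(1)$ for each $\vartheta$, because centered third moments are $O(|\theta|B'(\theta,\theta))$. The probability is therefore $\approx e^{-|\eta|^2/2}/D$.
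\end{proof}

\subsection{Amplitudes}
As a function of $\zeta_\alpha$, $1/\bc_\alpha$ is Lipschitz on the closed unit disc and is $\approx1-\zeta_\alpha$ on $[0,1]$. So for $\ip\alpha y\ge0$,
\begin{equation}\label{lip}
\bigl|\bc_\alpha(y+i\theta)^{-1}-\bc_\alpha(y)^{-1}\bigr|\lesssim e^{-\ip{\alpha^\vee}y}\,\bigl|1-e^{i\ip{\alpha^\vee}\theta}\bigr| .
\end{equation}
When $\ip\alpha s\to\infty$, the factor $\bc_\alpha$ is $1+o(1)$ on our contours. Otherwise Lemma \ref{roots}(a) applies. With $\bc^K=\bc/\bc_K$, we obtain
\begin{gather}
|\bc(t+i\theta)|^{-1}\lesssim\epsilon\,(1+\E)^C,\qquad
|\check\bc_J(t+i\theta)|^{-1}\lesssim\epsilon_J\,(1+\E)^C,\label{amp1}\\
\frac1{\bc^K(t_+)}\gtrsim\epsilon,\qquad
\frac{\bc^K(t_+)}{\bc^K(t_++i\theta)}=1+O\Bigl(\frac{(1+\E)^C}L\Bigr),\label{amp2}\\
\frac1{\check\bc_J(t_-)}\gtrsim\epsilon_J,\qquad
\frac{\check\bc_J(t_-)}{\check\bc_J(t_-+i\theta)}=1+O\Bigl(\frac{(1+\E)^C}L\Bigr).\label{amp3}
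\end{gather}
By \eqref{orth}, for $y=t$ or $y=t_+$ and all $\mu,\mu'\in P^+$,
\begin{equation}\label{inv1}
g_m(\mu,\mu')\approx\int_y\frac{h^mM_\mu\,e^{-\mu'}}{\bc}.
\end{equation}
For $y=t$, the contour and the function $\bc\,\check\bc_J$ are $W_J$-invariant. Averaging over $W_J$ gives
\begin{equation}\label{inv2}
g_m(\mu,\mu')\approx\int_t h^m\,\frac{M_\mu}{\bc}\,\frac{\check M^J_{\mu'}}{\check\bc_J}.
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{main}}
Take absolute values in \eqref{inv2}. By \eqref{amp1}, Lemma \ref{levi}(c) and Lemma \ref{phase}(a),
\begin{equation}\label{sup}
g_m(\mu,\mu')\lesssim\Bigl(\frac{n+1}{m+1}\Bigr)^Ch(t)^m\,M_\mu(t)\,\psi(\mu')\,\frac{\epsilon\,\epsilon_J}D
\qquad(0\le m\le n).
\end{equation}
Write $g_n(0,\lambda)$ as a sum over radial paths. Group the paths by their \emph{pattern}, that is, by the times and values $\nu_1,\dots,\nu_k$ of their rare increments. There are at most $(n|\Lambda|)^k/k!$ patterns of length $k$. Any pattern that occurs satisfies $\prod_jn_{\nu_j}\le C^k\Theta$. Its contribution is at most the matrix product
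\begin{equation}\label{product}
\bigl(g_{m_0}\,g^{[\nu_1]}\,g_{m_1}\cdots g^{[\nu_k]}\,g_{m_k}\bigr)(0,\lambda),
\end{equation}
where $g^{[\nu]}$ is $g$ restricted to the increment $\nu$, and $\sum_j(m_j+1)=n+1$.

Apply \eqref{sup} to the largest $m_j$, for which $\frac{n+1}{m_j+1}\le k+1$. The factors on its left now act on the function $\mu\mapsto M_\mu(t)$, and those on its right act on $\psi$ by transposition. In both cases, by Lemma \ref{levi}, the function is reproduced up to a factor. This factor is at most $Ch(t)^l$ for $g_l$, and at most $Ce^{\ip\nu t}\approx h(t)n_\nu/n$ for $g^{[\nu]}$. Thus \eqref{product} is at most $C^{k+1}n^{-k}\Theta G$. Summing over patterns,
\[
g_n(0,\lambda)\lesssim\Theta G\sum\nolimits_{k\ge0}C^k/k!\lesssim\Theta G .
\]

\subsection{Proof of the lower bound in Theorem \ref{main}}
Let $(\nu_1,\dots,\nu_k)$ be a word in the rare steps, with partial sums $0=\kappa_0,\dots,\kappa_k$. Call it \emph{admissible} if the $\kappa_j$ are $K$-dominant, all $g^K(\kappa_{j-1},\kappa_j)$ are positive, and
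\[
\kappa_k+(n-k)\nu_0\in\lambda+\Gamma .
\]
This notion does not depend on $n$, because the class of $\lambda-n\nu_0$ is fixed.

\begin{proposition}\label{lower}
For every fixed admissible word, $g_n(0,\lambda)\gtrsim n_{\nu_1}\cdots n_{\nu_k}\,G$.
\end{proposition}

Let us first deduce the lower bound in \eqref{goal}. The rare increments of any radial path to $\lambda$ form an admissible word. Indeed $g\lesssim g^K$, and $g^K$ is invariant under translation by frequent steps. By Dickson's lemma, there is a finite list of admissible words such that every admissible word contains one of them as a multiset. Deleting letters does not decrease $\prod_j(1\wedge n_{\nu_j})$. So, along a subsequence, one word of the list satisfies $\prod_jn_{\nu_j}\ge\Theta$, as required.

\begin{proof}[Proof of Proposition \ref{lower}]
Let $m=\lfloor(n-k)/3\rfloor$ and $m'=n-k-2m$. We cut the trajectory into three parts, of lengths $m$, $m'+k$ and $m$.

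\smallskip
\emph{Step 1: the middle part.}
By the inequalities of Chebyshev and Kolmogorov, there is a constant $C_1$ with the following two properties.
\begin{itemize}
\item A sum of $m$ independent steps, with law $\pi_{t_+}$ conditioned on the frequent steps, lies with probability $\ge1/2$ in
\[
\Omega=\{\mu\in m\nu_0+\Gamma:\|\mu-m\delta(t_+)\|_*\le C_1\}.
\]
\item For the walk $(S_j)_{j\le m'}$ with step law $\pi_t$ conditioned on the frequent steps, we have $\max_j\|S_j-j\delta(t)\|_*\le C_1$ with probability $\ge1/2$. We call such trajectories \emph{good}.
\end{itemize}
Let $\mu\in\Omega$, let $(S_j)$ be good, and consider the points $\mu+S_j+\kappa_i$. They are $K$-dominant, since $\mu+S_j\perp K$. For $\alpha\in\Sigma\smallsetminus K$, \eqref{drift} gives $m\ip\alpha{\delta(t_+)}\gtrsim LV_\alpha^{1/2}$ and $\ip\alpha{\delta(t)}\ge0$. Hence
\[
\ip\alpha{\mu+S_j+\kappa_i}\ge(cL-C)V_\alpha^{1/2}.
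\]
For large $L$ these points are therefore dominant, and $g=g^K$ there by Lemma \ref{levi}(b).

Now insert the letters $\nu_1,\dots,\nu_k$, in this order, among the increments of $(S_j)$. This yields $\binom{m'+k}k\approx n^k$ distinct paths from $\mu$ to $\mu'=\mu+S_{m'}+\kappa_k$. By Lemma \ref{roots}(d), each has weight equal to a fixed positive constant times the product of $h_\nu$ over its frequent increments. Admissibility and \eqref{second} show that
\begin{equation}\label{window}
\mu'\in P^+,\qquad\lambda-\mu'\in m\nu_0+\Gamma,\qquad\|\lambda-\mu'-m\delta(t_-)\|_*\le C_2 ,
\end{equation}
with $C_2$ independent of $L$. Let $\Omega'$ be the set of all $\mu'$ satisfying \eqref{window}. We have $h_\infty(t)^{m'}\approx h(t)^{m'}$ and $ne^{\ip\nu t}\approx n_\nu h(t)$. Summing over good trajectories, we get, for every $\mu\in\Omega$,
\begin{equation}\label{middle}
\sum_{\mu'\in\Omega'}g_{m'+k}(\mu,\mu')\,e^{\ip{\mu'}t}\gtrsim n_{\nu_1}\cdots n_{\nu_k}\,h(t)^{m'+k}e^{\ip\mu t}.
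\end{equation}

\emph{Step 2: leaving the origin.}
Let $\mu\in\Omega$. By \eqref{inv1}, \eqref{amp2} and Lemma \ref{phase}(a),
\[
g_m(0,\mu)\approx\frac1{\bc^K(t_+)}\biggl\{\int_{t_+}\frac{h^me^{-\mu}}{\bc_K}
+O\Bigl(\frac{h(t_+)^me^{-\ip\mu{t_+}}}{LD}\Bigr)\biggr\}.
\]
By \eqref{orth} and Lemma \ref{roots}(d), the integral is $\approx g^K_m(0,\mu)\ge[e^\mu]h_\infty^m$. By Lemma \ref{phase}(b), it dominates the error when $L$ is large. So $g_m(0,\mu)\gtrsim\epsilon\,[e^\mu]h_\infty^m$. The choice of $\Omega$ and \eqref{taylor} now give
\begin{equation}\label{first}
\sum\nolimits_{\mu\in\Omega}g_m(0,\mu)\,e^{\ip\mu t}\gtrsim_L\epsilon\,h(t)^m .
\end{equation}

\emph{Step 3: reaching $\lambda$.}
We claim that, for $\mu\in\Omega'$,
\begin{equation}\label{last}
g_m(\mu,\lambda)\gtrsim_Lh(t)^me^{\ip\mu t}\,\psi(\lambda)\,\epsilon_J/D .
\end{equation}
In \eqref{inv2}, expand $M_\mu$ as a sum over $w\in W_0$. If $w\notin W_{J\cup K}$, then $w$ involves the reflection in some $\alpha\in\Sigma\smallsetminus(J\cup K)$. Writing $t$ in the basis of fundamental weights, we find $\ip\mu{t-wt}\ge\ip\alpha\mu\ip{\alpha^\vee}t$. By \eqref{window} and \eqref{taylor},
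\[
\ip\alpha\mu=(1-\tfrac mn)\ip\alpha\lambda+O_L(V_\alpha^{1/2})\approx V_\alpha s_\alpha .
\]
Thus $\ip\mu{t-wt}\to\infty$. By \eqref{blaschke}, \eqref{amp1} and Lemma \ref{phase}(a), these terms are negligible compared with the right side of \eqref{last}.

By $W_J$-invariance, the terms with $w\in W_{J\cup K}=W_K\times W_J$ add up to $|W_J|$ times
\[
\int_th^m\,\frac{M^K_\mu}{\bc_K}\,\frac{\check M^J_\lambda}{\check\bc_J}.
\]
We move the contour to $t_-$. No pole is crossed, because $u\perp K$ and $-t_-$ is $J$-dominant. On the new contour, $|M^K_\mu/\bc_K|\lesssim e^{\ip\mu{t_-}}$ by \eqref{blaschke}. Write $M^J_\lambda=\sum_\xi d_\xi e^\xi$, with $d_\xi\ge0$. By \eqref{amp3}, the integral equals
\[
\frac1{\check\bc_J(t_-)}\sum_\xi d_\xi\biggl\{\int_{t_-}\frac{h^mM^K_\mu e^{-\xi}}{\bc_K}
+O\Bigl(\frac{h(t_-)^me^{\ip{\mu-\xi}{t_-}}}{LD}\Bigr)\biggr\}.
\]
The exponents $\xi$ lie in $\operatorname{conv}(W_J\lambda)\cap(\lambda+Q_J)$. By Lemma \ref{roots}, they are $K$-dominant, congruent to $\lambda$ modulo $\Gamma$, and satisfy $\|\xi-\lambda\|_*\lesssim1$. So each inner integral is
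\[
\approx g^K_m(\mu,\xi)\ge[e^{\xi-\mu}]h_\infty^m\gtrsim h(t_-)^me^{\ip{\mu-\xi}{t_-}}/D .
\]
This dominates the error when $L$ is large. We use \eqref{taylor} to return from $t_-$ to $t$, and summing over $\xi$ proves \eqref{last}.

Fix $L$ large enough for all three steps. The proposition follows by combining \eqref{first}, \eqref{middle} and \eqref{last}.
\end{proof}

\subsection{Proof of Theorem \ref{main} in the exceptional case}\label{exceptional}
Here $b=b_{2e_i}>1$, and $1/\bc$ has poles along $e^{z_i}=-b$. Lemmas \ref{compare}, \ref{levi}, \ref{roots} and \ref{phase} are unaffected. We must revisit the amplitude estimates and \eqref{inv1}.

Let $T$ be the set of indices $i$ for which $s_i$ is bounded. If $T=\emptyset$, the contours stay far from the poles and nothing changes. Otherwise let $R_T$ be the subsystem of type $C$ in the coordinates $T$. By Lemma \ref{roots}(b), all $V_\alpha$ with $\alpha\in R_T$ are comparable to a single quantity $V$. If $V$ is bounded, add $\log(2b)\sum_{i\in T}e_i$ to $t$. This preserves \eqref{t}, and again nothing changes. So assume that $V\to\infty$. Then $2e_r\notin K$, and $\bc_K$ has no exceptional factor.

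\smallskip
\emph{Amplitudes.}
Let $t$ be the projection of $s$ onto $J^\perp$. Adding a constant multiple of $V^{-1/2}$ to all coordinates $t_i$ that tend to $\log b$ preserves \eqref{t}. Along a subsequence, we may thus assume that the $V^{1/2}(t_i-\log b)$ have nonzero limits in $[-\infty,\infty]$, and that the $V^{1/2}u_i$ converge, for $i\in T$. Then $|y_i-\log b|\gtrsim V^{-1/2}$ for $y=t$ and $y=t_+$, once $L$ is large. Since $1+\E\gtrsim V$ when $\cos\theta_i\le0$, we get
\[
|1+be^{-y_i-i\theta_i}|^{-1}\lesssim(1+\E(\theta))^{1/2}.
\]
On these contours, \eqref{lip} and the bound on \eqref{blaschke} therefore lose only a power of $1+\E$, which Lemma \ref{phase}(a) absorbs. The poles of $1/\check\bc_J$ stay away from the segment $[t_-,t]$, since $\ip\alpha{t_-}\to0$ on $R_J$.

\smallskip
\emph{Residues.}
Let $y=t$ or $y=t_+$. If $r\ge2$, Higman's inequality for generalized quadrangles \cite{Hi} gives $q_0\le q_1^2$, so $b<q_1$. Choose $b'>b$, with $b'<q_1$ if $r\ge2$. Formula \eqref{inv1} is valid on the contour $\operatorname{Re}z_i=y_i\vee\log b'$. When we move this contour to $y$, only the poles $e^{z_i}=-b$ are met. Iterated residues vanish, because $1/\bc$ contains the factors $1-e^{z_j-z_i}$ for $i<j$. So \eqref{inv1} acquires one extra term for each $i$ with $y_i<\log b$. This term is a mean over the points $z$ with
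\[
z_i=z^*:=\log b+\sqrt{-1}\,\pi,\qquad z_j=y_j+\sqrt{-1}\,\theta_j\quad(j\ne i).
\]

By Lemma \ref{levi}(a) with $I=\{2e_r\}$ and $W_0$-invariance, each of $h$ and $M_\mu$ has the form $\sum_{l\ge0}f_l\,\varphi_l(z_i)$. Here the $f_l$ are exponential polynomials in the other variables with nonnegative coefficients, and $\varphi_l$ is the rank one function $M_l$. With $a=a_{2e_i}$, direct computation gives
\[
\varphi_l(z^*)=(-b)^{-l}\varphi_0,\qquad\varphi_l(y_i)\ge\varphi_l(0)=\varphi_0+l(1-a)(1+b).
\]
Hence $|\varphi_l(z^*)|\le b^{-l}\varphi_l(y_i)$, and so $|M_\mu(z)|\le M_\mu(y)$.

Let $\eta$ be the proportion of $h(y)$ coming from the terms $l\ge1$. Then $\eta\gtrsim V/n$. The ratio $|h(z)|/h(y)$ is at most $1-(1-b^{-1})\eta$. By Lemma \ref{phase}(a), it is also at most $1-c\E(\theta)/n+2\eta$, for any value of $\theta_i$. A convex combination of these two bounds gives
\[
|h(z)|\le h(y)\,e^{-c(V+\E(\theta))/n}.
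\]

The factors of $1/\bc$ indexed by $R_T$ cost at most a power of $V$ more than before, and the others are estimated as before. Thus the residue of $M_\mu/\bc$ is $\lesssim_LV^C(1+\E)^C\epsilon M_\mu(y)$. It is also $\lesssim V^Ce^{\ip\mu y}$. Indeed, in \eqref{blaschke} only the $w$ with $we_i<0$ have a pole, and for these $\operatorname{Re}\ip\mu{wz}\le\ip\mu y$. Finally $|e^{-\ip{\mu'}z}|\le e^{-\ip{\mu'}y}$, and for $y=t$ we can still average over the Weyl group of $J\smallsetminus R_T$.

The factor $e^{-cmV/n}$ absorbs all powers of $V$. So each extra term is
\[
\lesssim_L\frac1V\Bigl(\frac{n+1}{m+1}\Bigr)^C\frac{h(y)^m}D\,\bigl(\epsilon M_\mu(y)\wedge e^{\ip\mu y}\bigr)\times
\begin{cases}e^{-\ip{\mu'}y}&\text{if }y=t_+,\\ \epsilon_J\,\psi(\mu')&\text{if }y=t.\end{cases}
\]
This is harmless in \eqref{sup}, and negligible in Steps 2 and 3. The proof of Theorem \ref{main} is complete.\qed

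\section{Heat kernel estimates in type $\widetilde A_r$}\label{typeA}

Let $R=A_r$ with $r\ge2$. Let $\lambda_1,\dots,\lambda_r$ be the fundamental weights and $\rho$ their sum. Consider a nearest neighbor walk
\[
A=c_1A_{\lambda_1}+\dots+c_rA_{\lambda_r},\qquad c_j>0.
\]
This includes the simple random walk and the distinguished walk of \cite{AST}. As in that paper, write $x^+=\sum x_j\lambda_j$, $|x|=\sum x_j$, $F_0(x)=P_{x^+}(0)$, and
\[
\boldsymbol\sigma=h(0),\qquad\delta=\frac{x^++\rho}{n+r},\qquad
\phi(\delta)=\inf_{z\in\fa}\Bigl\{\log\frac{h(z)}{h(0)}-\ip\delta z\Bigr\}.
\]
For $|x|\le n$, there are unique real numbers $n+r\ge m_1>\dots>m_{r+1}\ge0$ such that
\begin{equation}\label{balance}
m_i-m_{i+1}=x_i+1\quad\text{and}\quad\prod\nolimits_im_i=\prod\nolimits_i(n+r-m_i).
\end{equation}
Indeed, as $m_{r+1}$ runs through $[0,n-|x|]$, the first product increases from $0$ and the second decreases to $0$. Set $U_i=1+m_i\wedge(n+r-m_i)$.

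\begin{theorem}\label{thmA}
Uniformly in $n\ge2$ and $|x|\le n$,
\[
p_n(x)\approx n^{-|R^+|}\,\boldsymbol\sigma^n\,F_0(x)\,e^{n\phi(\delta)}\,
\sqrt{\frac{\min_iU_i}{U_1\cdots U_{r+1}}}\;.
\]
\end{theorem}

\begin{remark}
When $|x|\le(1-\eta)n$, the square root is $\approx n^{-r/2}$, as in \cite[Theorem 4.1]{AST}. When $r=2$, it is $\approx(1+n-|x|)^{-1/2}(1+n-x_1\vee x_2)^{-1/2}$ everywhere. So \cite[Theorem 3.1]{AST} holds for all $c_1,c_2>0$. New exponents appear in higher rank. For $r=4$, $x^+=(n-d)\lambda_3$ and $n^{1/3}\le d\le n/2$, the square root is $\approx n^{1/4}d^{-9/4}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every edge lies in a triangle, so $p_n(x)>0$. Hence we may assume that $n$ is large. Let $\lambda=x^+$ and $d=n-|x|$. If $|x|=n$, let $d$ instead be a small positive number, which will tend to $0$. The estimates below are uniform in $d$. Put $N=|x|+r+d$, and use $N$ in place of $n+r$ in \eqref{balance} and in $U_i$. Apply Theorem \ref{main} with the dominant vector $s=(s_1,\dots,s_{r+1})$ such that $\sum s_i=0$ and $\delta(s)=(\lambda+\rho)/N$.

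\smallskip
\emph{Step 1: the product over roots.}
The steps are the projections to $\fa$ of the vectors $\sum_{i\in S}e_i$, where $S$ is a nonempty proper subset of $\{1,\dots,r+1\}$. Thus $h(s)\approx\prod(1+e^{s_i})$. For $\alpha=e_i-e_l$ with $i<l$,
\[
v_\alpha(s)\approx\frac{e^{s_i}}{(1+e^{s_i})(1+e^{s_l})},\qquad Nv_\alpha(s)\ge\ip\alpha{\lambda+\rho}\ge1 .
\]
Therefore $\prod_\alpha(1+nv_\alpha)\approx n^{|R^+|}e^{\ip\rho s}h(s)^{-r}$. By \eqref{ground}, estimate \eqref{estimate} reads
\[
p_n(x)\approx\Theta\,n^{-|R^+|}F_0(x)\,h(s)^{n+r}e^{-\ip{\lambda+\rho}s}/D .
\]
The function $h^{n+r}e^{-\lambda-\rho}$ attains its infimum at $s$ if $|x|<n$. If $|x|=n$, its value at $s$ tends to the infimum as $d\to0$. As $\phi$ is bounded, this infimum is $\approx\boldsymbol\sigma^ne^{n\phi(\delta)}$. It remains to evaluate $\Theta$ and $D$.

Choose $j\le r$ with $s_j\ge0\ge s_{j+1}$, and set $y_i=e^{-|s_i|}$. Then $y_1\cdots y_j=y_{j+1}\cdots y_{r+1}$. Let $f_i$ be the projection of $-e_i$ if $i\le j$, and of $e_i$ if $i>j$. The steps are the vectors $\lambda_j+\sum_{i\in T}f_i$, where $T$ is any subset other than $\{1,\dots,j\}$ and its complement. Such a step has probability $\approx\prod_{i\in T}y_i$. Passing to the adjoint walk reverses the indices, so we may assume that $j<r$ and $y_1=\min y_i$. Then $\lambda_j+f_i$ is a step for every $i\ge2$.

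Let $u_i=N\pi_s(i\in T)$. Then $u_i\lesssim ny_i$. Moreover $u_i\approx ny_i$, except possibly when $i=j=1$. The numbers $k_i=N\pi_s(i\in S)$ equal $N-u_i$ for $i\le j$ and $u_i$ for $i>j$. They satisfy $k_i-k_{i+1}=x_i+1$. In particular $u_1+u_{r+1}=d$.

\smallskip
\emph{Step 2: $\Theta\approx1$.}
We have $\lambda-n\lambda_j=\sum_{i\ge2}l_if_i$, where
\[
l_i=x_1+\dots+x_{i-1}\quad(i\le j),\qquad l_i=n-|x|+x_i+\dots+x_r\quad(i>j).
\]
These integers satisfy $0\le l_i\le u_i+u_1\lesssim ny_i$.

Work along a subsequence as in Subsection \ref{sequences}, with $j$ fixed. If the step $\lambda_j+f_i$ is frequent, then $f_i\in\Gamma$. If it is rare, then $l_i$ is bounded, and we may assume it constant. Form a word from $l_i$ copies of each rare step $\lambda_j+f_i$, in the order
\[
i=j,\,j-1,\dots,2,\;j+1,\dots,r+1.
\]
This word satisfies the required congruence.

Its partial sums are $K$-dominant. Indeed, let $\alpha=e_i-e_{i+1}\in K$. Then $i\ne j$, and all steps not orthogonal to $\alpha$ are rare. In our word, the letters with $\ip\alpha\nu=1$ come before those with $\ip\alpha\nu=-1$, and they are at least as numerous. After a translation orthogonal to $K$, consecutive partial sums become neighbors in a sector, so $g^K>0$ along the word.

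The word is thus admissible. Each letter that occurs has $n_\nu\approx ny_i\gtrsim l_i\ge1$. Proposition \ref{lower} and the upper bound in \eqref{goal} now give $\Theta\gtrsim1$.

\smallskip
\emph{Step 3: the determinant.}
The vectors $f_2,\dots,f_{r+1}$ form a basis and $y_1$ is minimal. So $nB_s(\theta,\theta)\approx\sum_{i\ge2}ny_i\ip{f_i}\theta^2$, and
\[
D^2\approx\prod\nolimits_{i\ge2}(1+ny_i).
\]
It suffices to show that $U_i\approx1+ny_i$ and $U_1\lesssim U_i$ for all $i\ge2$.

Let $\chi(k)=\log\frac k{N-k}$. Then $\sum\chi(m_i)=0=\sum s_i$. Moreover $\chi(k_i)=s_i+O(1)$, except that for $i=j=1$ we only know $\chi(k_1)\ge s_1-O(1)$. The difference $\tau=m_i-k_i$ does not depend on $i$.

Suppose that $\tau\ge0$ or $j>1$. Then the numbers $\chi(m_i)-s_i$ are all bounded on the same side, and their sum is $0$. So they are bounded, and $U_i\approx1+ny_i$ for all $i$.

Suppose finally that $\tau<0$ and $j=1$. Then $\chi(m_i)$ is bounded above for $i\ge2$. Hence
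\[
\chi(m_{r+1})\ge-\chi(m_1)-O(1)=\chi(d-m_{r+1})-O(1).
\]
This forces $m_{r+1}\gtrsim d\ge k_{r+1}$. Consequently $m_i\approx k_i\approx ny_i$ and $N-m_i\approx n$ for $i\ge2$, while $U_1\le1+d\lesssim U_i$. This completes the proof.
\end{proof}

\end{document}
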